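\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\del}{\backslash}

\title[Separation bounds for breadth-critical tangles]{Exponential Separation Bounds for Matroids with Breadth-Critical Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

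\begin{document}
\begin{abstract}
Let $\sigma_i$ be the least integer such that, in every matroid with a
breadth-critical tangle of order at least $i+2$, every partition of
connectivity $i$ has a part with at most $\sigma_i$ elements. Li and Chen
proved a doubly exponential upper bound on $\sigma_i$. We show that
$\sigma_i=2^{\Theta(i)}$. More precisely, $\sigma_i\le46i^23^i$ for all $i$,
and $\sigma_i\ge3^{i/4}$ for all sufficiently large $i$. For representable
matroids we prove a polynomial upper bound.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A tangle locates a highly connected part of a graph or matroid by choosing a
small side of every separation of low order. The notion is due to Robertson
and Seymour~\cite{RS91}, and was studied for matroids by
Dharmatilake~\cite{Dha96}. Away from this part the matroid may be poorly
connected, and one would like to remove the excess by taking a minor.

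Brettell, Jowett, Oxley, Semple, and Whittle~\cite{BJOSW25} measured the size
of a tangle by its \emph{breadth}. They called a tangle
\emph{breadth-critical} if its order and breadth cannot be carried to a proper
minor; precise definitions are in Section~\ref{sec:prelim}. For a matroid $M$
on $E$, let
\[
 \lambda_M(A)=r_M(A)+r_M(E-A)-r(M)\qquad(A\subseteq E).
\]
The matroid is \emph{$(s_0,\ldots,s_t)$-connected} if, for $0\le i\le t$,
every set $A$ with $\lambda_M(A)=i$ satisfies $\min\{|A|,|E-A|\}\le s_i$.
Brettell et al.\ showed that a breadth-critical tangle of order at least four
forces $(0,1,4)$-connectivity, and conjectured that a single infinite sequence
serves for all orders. Li and Chen~\cite{LC26} recently confirmed this.

\begin{theorem}[Li and Chen]\label{thm:LC}
There are integers $s_i=2^{(1+o(1))9^i}$ such that, for all $k\ge2$, a
matroid with a breadth-critical tangle of order at least $k$ is
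$(s_0,\ldots,s_{k-2})$-connected.
\end{theorem}

Our main theorem shows that the best possible sequence has single-exponential
growth.

\begin{theorem}\label{thm:main}
Put $s_i=46\,i^23^i$ for $i\ge0$.
\begin{enumerate}
\item For all $k\ge2$, a matroid with a breadth-critical tangle of order at
least $k$ is $(s_0,\ldots,s_{k-2})$-connected.
\item For all sufficiently large $i$, there is a matroid $M$ with a
breadth-critical tangle of order $i+2$ and a set $A$ such that
$\lambda_M(A)=i$ and $\min\{|A|,|E(M)-A|\}\ge3^{i/4}$.
\end{enumerate}
\end{theorem}

We do not determine the optimal base, which lies between $3^{1/4}$ and $3$;
see Remark~\ref{rem:ramsey}. Exponential growth occurs only among
non-representable matroids.

\begin{theorem}\label{thm:rep}
For matroids representable over some field, Theorem~\ref{thm:main}\textup{(i)}
holds with $s_i=i+\binom{2i+5}{6}$. Any sequence for which it holds for all
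$\mathbb Q$-representable matroids satisfies $s_i\ge\binom{i+2}{3}$.
\end{theorem}

Geelen, Gerards, Robertson, and Whittle~\cite{GGRW03} proved that, for
$k\ge2$, an excluded minor for branch-width at most $k$ has at most
$(6^k-1)/5$ elements. Our arguments lower the base of this bound, and show
that an exponential bound is necessary.

\begin{corollary}\label{cor:bw}
Let $k\ge2$. An excluded minor for the matroids of branch-width at most $k$
has fewer than $2\cdot3^{k+1}$ elements, and at most $6\binom{k+4}{6}+1$
elements if it is representable. For all sufficiently large $k$, some excluded
minor has more than $3^{k/4}$ elements.
\end{corollary}

Following Li and Chen, we fix a witness $U$ for the breadth and first bound
the sets that avoid $U$. Their proof shrinks titanic sets~\cite{GGW09} by
means of a linking theorem. We instead remove one element and record why the
tangle or its breadth is lost. The obstructions for deletion and for
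contraction are then crossed, as in~\cite{GGRW03}. A closer analysis of this
crossing gives the base $3$, and a covering argument shows that the elements
of $U$ cost only a quadratic factor. The lower bound comes from a random
matroid that is minimal with respect to not being a union of three
hyperplanes. Dao, Dhar, {\L}aba, and Lund~\cite[Section~4]{DDLL25} conjectured
a bound implying that such a matroid of rank $r$ has at most $\binom{r+2}{3}$
elements. Our construction disproves that conjecture.

Section~\ref{sec:prelim} collects definitions and connectivity inequalities,
and Section~\ref{sec:one} describes the obstructions to removing an element.
Sections~\ref{sec:free} and~\ref{sec:bounds} prove
Theorem~\ref{thm:main}(i). Section~\ref{sec:rep} treats representable
matroids, Section~\ref{sec:lower} gives the lower bounds, and
Section~\ref{sec:bw} derives Corollary~\ref{cor:bw}.

\section{Preliminaries}\label{sec:prelim}

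Matroids are finite, and our terminology follows Oxley~\cite{Oxley11}. Parts
of a partition may be empty, and members of a cover may overlap or coincide.
We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X-\{e\}$. The symbols $E$, $r$,
$r^*$, and $\lambda$ without subscripts refer to a matroid $M$, and
$\lambda(X)$ is the \emph{connectivity} of $X$.

We have $\lambda(X)=r(X)+r^*(X)-|X|$. The function $\lambda$ is nonnegative,
symmetric, submodular, and invariant under duality, and it changes by at most
one when an element is added to its argument. It is also posimodular:
$\lambda(X)+\lambda(Y)\ge\lambda(X-Y)+\lambda(Y-X)$. For $X\subseteq E-e$,
\begin{equation}\label{eq:formulas}
\begin{aligned}
 \lambda_{M/e}(X)&=r(X+e)+r(E-X)-r(M)-r(\{e\}),\\
 \lambda_{M\del e}(X)&=r(X)+r(E-X-e)-r(E-e).
\end{aligned}
\end{equation}
Hence, for $N\in\{M/e,M\del e\}$, each of $\lambda(X)$ and $\lambda(X+e)$ is
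equal to $\lambda_N(X)$ or $\lambda_N(X)+1$. Adding the two formulas gives
\begin{equation}\label{eq:sum}
 \lambda_{M/e}(X)+\lambda_{M\del e}(X)
 =\lambda(X)+\lambda(X+e)-\lambda(\{e\}).
\end{equation}

The following inequalities are standard; \eqref{eq:BC} is known as the
Bixby--Coullard inequality.

\begin{lemma}\label{lem:ineq}
Let $e\in E$, $N\in\{M/e,M\del e\}$, $X,Y\subseteq E-e$, and $R\subseteq E$.
If $e\in R$, then
\begin{align}
 \lambda_N(X)+\lambda(R)&\ge\lambda_N(X\cap R)+\lambda(X\cup R),\label{eq:in1}\\
 \lambda_N(X)+\lambda(R)&\ge\lambda(X-R)+\lambda_N(R-X-e).\label{eq:in2}
\end{align}
If $e\notin R$, then
\begin{align}
 \lambda_N(X)+\lambda(R)&\ge\lambda(X\cap R)+\lambda_N(X\cup R),\label{eq:out1}\\
 \lambda_N(X)+\lambda(R)&\ge\lambda_N(X-R)+\lambda(R-X).\label{eq:out2}
\end{align}
Moreover,
\begin{align}
 \lambda_{M/e}(X)+\lambda_{M\del e}(Y)&\ge\lambda(X\cap Y)+\lambda((X\cup Y)+e)-1,\label{eq:BC}\\
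 \lambda_{M/e}(X)+\lambda_{M\del e}(Y)&\ge\lambda(X-Y)+\lambda(Y-X)-1.\label{eq:BC2}
\end{align}
\end{lemma}

\begin{proof}
For~\eqref{eq:in1}, assume by duality that $N=M/e$. Use~\eqref{eq:formulas},
and apply submodularity of $r$ to the pairs $(X+e,R)$ and $(E-X,E-R)$.
Replacing $X$ and $R$ by $E-e-X$ and $E-R$ gives~\eqref{eq:out1}.
For~\eqref{eq:BC}, use the pairs $(X+e,Y)$ and $(E-X,E-Y-e)$, together with
$\lambda(\{e\})\le1$. The other three inequalities follow on replacing $X$ by
$E-e-X$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $T_1,\ldots,T_m\subseteq E$ have connectivity at most $t$, then there are
pairwise disjoint sets $T_j'\subseteq T_j$ of connectivity at most $t$ with
the same union.
\end{lemma}

\begin{proof}
If two of the sets, $T$ and $T'$, intersect, then posimodularity allows us to
replace $T$ by $T-T'$ or $T'$ by $T'-T$. This preserves the union and reduces
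the sum of the sizes.
\end{proof}

We use the conventions of~\cite{BJOSW25} for tangles.

\begin{definition}
Let $q\ge2$. A family $\cT$ of subsets of $E$ is a \emph{tangle of order $q$}
in $M$ if
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item every member of $\cT$ has connectivity less than $q-1$;
\item $\cT$ contains $A$ or $E-A$ whenever $\lambda(A)<q-1$;
\item no three members of $\cT$ cover $E$;
\item $\cT$ contains no set of the form $E-e$.
\end{enumerate}
\end{definition}

If $q\ge3$, then $\cT$ contains every singleton, by (T2) and (T4). Axioms (T2)
and (T3) give
\begin{equation}\label{eq:two}
 A,B\in\cT,\quad X\subseteq A\cup B,\quad\lambda(X)<q-1
 \quad\Longrightarrow\quad X\in\cT.
\end{equation}

The \emph{tangle matroid} $M_\cT$ is the rank-$(q-1)$ matroid on $E$ with rank
function
\[
 \rho_\cT(X)=\min\bigl(\{q-1\}\cup\{\lambda(A):X\subseteq A\in\cT\}\bigr);
\]
see~\cite{GGRW06,BJOSW25}. The \emph{breadth} of $\cT$ is the largest size of
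a set $U$ for which $M_\cT|U$ is uniform of rank $q-1$, and a largest such set
is a \emph{witness}. For a witness $U$ and $A\in\cT$, we have
$\min\{q-1,|A\cap U|\}=\rho_\cT(A\cap U)\le\lambda(A)<q-1$. Thus
\begin{equation}\label{eq:witness}
 |A\cap U|\le\lambda(A)\qquad(A\in\cT).
\end{equation}
If exactly one tangle $\cS$ of order $q$ in a minor $N$ contains
$\{A\cap E(N):A\in\cT\}$, then $\cT$ \emph{generates} $\cS$. The tangle $\cT$
is \emph{breadth-critical} if every tangle that it generates in a proper minor
has smaller breadth than $\cT$.

\begin{definition}
Let $\cT$ be a tangle of order $q\ge3$ in $M$. We call $(M,\cT,U)$ a
\emph{critical triple} if either $\cT$ is breadth-critical and $U$ is a
witness, or no proper minor of $M$ has a tangle of order $q$ and
$U=\varnothing$.
\end{definition}

The second alternative is needed only for Corollary~\ref{cor:bw}. Throughout
Sections~\ref{sec:one}--\ref{sec:rep}, we fix a critical triple $(M,\cT,U)$,
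with $\cT$ of order $q$, and a set $F\in\cT$.

\section{Removing one element}\label{sec:one}

The next proposition provides three sets that work for all relevant subsets
$R$ of $F$ at once.

\begin{proposition}\label{prop:cert}
Let $e\in F-U$ and $N\in\{M/e,M\del e\}$. There are sets
$X_1,X_2,X_3$ with union $E-e$ such that, whenever $e\in R\subseteq F$,
\[
 \lambda_N(X_a\cap R)<\lambda(R)
 \qquad\text{if $a\le2$ or $R\cap U=\varnothing$}.
\]
\end{proposition}

\begin{proof}
In this proof $R$ always satisfies $e\in R\subseteq F$. Say that
$X\subseteq E-e$ \emph{reduces} $R$ if $\lambda(X\cup R)>\lambda_N(X)$.
By~\eqref{eq:in1}, this implies $\lambda_N(X\cap R)<\lambda(R)$. Put
\[
 \cS=\{X\subseteq E-e:\lambda_N(X)<q-1\text{ and }
 X\subseteq A\cup F\text{ for some }A\in\cT\}.
\]

First suppose that $E-e$ has a partition $(X,X')$ with $\lambda_N(X)<q-1$ and
$X,X'\notin\cS$. If $\lambda(X\cup R)<q-1$, then $\cT$ contains $X\cup R$ or
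its complement $X'-R$, and so $\cS$ contains $X$ or $X'$. Hence $X$ reduces
every $R$. By symmetry so does $X'$, and we take $(X_1,X_2,X_3)=(X,X,X')$.

Next suppose that three members $X_1,X_2,X_3$ of $\cS$ cover $E-e$, and choose
them with $\sum_a\lambda_N(X_a)$ minimum. We show that each of them reduces
every $R$. Otherwise we may assume that $W=X_1\cup R$ satisfies
$\lambda(W)\le\lambda_N(X_1)$. Then $W\in\cT$ by~\eqref{eq:two}. Let
$a\in\{2,3\}$. If $\lambda_N(W-X_a-e)<\lambda(W)$, then $W-X_a-e$ belongs to
$\cS$ and can replace $X_1$, contrary to minimality. Therefore~\eqref{eq:in2}
gives $\lambda(X_a-W)\le\lambda_N(X_a)$, and $X_a-W\in\cT$ by~\eqref{eq:two}.
Now $W$, $X_2-W$, and $X_3-W$ contradict (T3).

In the remaining case, $\cS$ satisfies (T1)--(T3) in $N$. It contains $A-e$
for every $A\in\cT$. In particular it contains every singleton of $E-e$, so
(T4) follows from (T3). By~\eqref{eq:two}, any tangle of order $q$ in $N$ that
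contains all the sets $A-e$ contains $\cS$. It then equals $\cS$, by (T2) and
(T3). Thus $\cT$ generates $\cS$.

It follows that $U$ is a witness and that $\cS$ has breadth less than $|U|$.
Since $U\subseteq E-e$, some $I\subseteq U$ has
$\rho_\cS(I)<\min\{q-1,|I|\}$. Hence there is $X\in\cS$ with
$\lambda_N(X)<|X\cap U|$. If $X$ did not reduce $R$, then $X\cup R$ would
belong to $\cT$ by~\eqref{eq:two} and would violate~\eqref{eq:witness}. If
$R\cap U=\varnothing$, the same argument applied to $X-R$ gives
$\lambda(X-R)>\lambda_N(X)$. On taking complements, this says that $X'=E-e-X$
reduces $R$. We again take $(X,X,X')$.
\end{proof}

For each $e\in F-U$, fix such sets $X_1(e),X_2(e),X_3(e)$ for $M/e$ and
$Y_1(e),Y_2(e),Y_3(e)$ for $M\del e$. The nine sets
$Z_{ab}(e)=X_a(e)\cap Y_b(e)$ cover $E-e$. We omit the argument $e$ when it is
clear.

\begin{lemma}\label{lem:cells}
Let $e\in F-U$ and $e\in R\subseteq F$. If $a,b\le2$ or $R\cap U=\varnothing$,
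then $\lambda(Z_{ab}\cap R)<\lambda(R)$.
\end{lemma}

\begin{proof}
Put $R'=(X_a\cap R)+e$, so that $Y_b\cap R'=Z_{ab}\cap R$. By~\eqref{eq:BC}
and Proposition~\ref{prop:cert},
\[
 \lambda(Z_{ab}\cap R)+\lambda(R')
 \le\lambda_{M/e}(X_a\cap R)+\lambda_{M\del e}(Y_b\cap R')+1
 \le\lambda(R)+\lambda(R')-1.\qedhere
\]
\end{proof}

In particular, every subset of $F$ of connectivity zero is contained in $U$.

\section{Sets disjoint from a witness}\label{sec:free}

Lemma~\ref{lem:cells} alone loses a factor of nine for each unit of
connectivity. We now reduce this factor to three.

Put $c_t=(3^t-1)/2$, so that $c_0=0$ and $c_t=3c_{t-1}+1$. A set $X$ is
\emph{oversized} if $|X|>c_{\lambda(X)}$. For $e\in Q\subseteq E$ and
$N\in\{M/e,M\del e\}$, a \emph{split} of $Q$ in $N$ is a partition of $Q-e$
into two sets, each of connectivity less than $\lambda(Q)$ in $N$. The
following lemma holds in every matroid.

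\begin{lemma}\label{lem:split}
Let $Q$ be an oversized set that has no oversized subset of connectivity less
than $\lambda(Q)$. Then, for some $e\in Q$ and $N\in\{M/e,M\del e\}$, the set
$Q$ has no split in $N$.
\end{lemma}

\begin{proof}
Put $s=\lambda(Q)$ and suppose that all the splits exist. As $Q$ is nonempty,
$s\ge1$. Call a subset of $Q$ \emph{low} if its connectivity is less than $s$.
A low set has at most $c_{s-1}$ elements, while $|Q|\ge3c_{s-1}+2$. So the
union of three low sets misses at least two elements of $Q$.

Let $e\in Q$, and take any splits $(C_1,C_2)$ in $M/e$ and $(D_1,D_2)$ in
$M\del e$. Call the four sets $K_{ab}=C_a\cap D_b$ the \emph{cells} at $e$.
If $\{K,K'\}$ is $\{K_{11},K_{22}\}$ or $\{K_{12},K_{21}\}$,
then~\eqref{eq:BC} gives
\begin{equation}\label{eq:opposite}
 \lambda(K)+\lambda(Q-K')\le2s-1.
\end{equation}
If $K$ is not low, then $Q-K'$ is low. One of $K'$ and $Q-K$ is also low, so
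two low sets cover $Q$, which is impossible. Hence every cell is low. It
follows that \emph{no low set contains two of the four cells}, since otherwise
three low sets cover $Q-e$. In particular the cells are nonempty, so $s\ge2$.

Put $\gamma=c_{s-2}$. Then $|Q|\ge9\gamma+5$, low sets have at most
$3\gamma+1$ elements, and
\begin{equation}\label{eq:gamma}
 X\subseteq Q,\quad|X|>\gamma\quad\Longrightarrow\quad\lambda(X)\ge s-1.
\end{equation}

We claim that some cell has at most $\gamma$ elements. Otherwise every cell
has connectivity $s-1$, and~\eqref{eq:opposite} gives $\lambda(Q-K)\le s$ for
every cell $K$. Put $P=K_{11}\cup K_{22}$ and $P'=K_{12}\cup K_{21}$.
Submodularity, applied to $Q-K_{12}$ and $Q-K_{21}$, gives $\lambda(P+e)\le s$.
Likewise $\lambda(P'+e)\le s$. Posimodularity now gives
$\lambda(P)+\lambda(P')\le2s$, and $P'$ is not low, so $\lambda(P)\le s$. Also
$\lambda(\{e\})=1$, because $\{e\}$ would otherwise be oversized.
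By~\eqref{eq:sum} and duality, we may assume that $\lambda_{M/e}(P)\le s-1$.
Submodularity in $M/e$, applied to $P$ and $C_1$, gives
\begin{equation}\label{eq:contra}
 \lambda_{M/e}(K_{11})+\lambda_{M/e}(P\cup C_1)\le2s-2.
\end{equation}
On the other hand, apply~\eqref{eq:BC} to the pairs $(K_{11},D_1)$ and
$(P\cup C_1,D_2)$. Since $\lambda_{M\del e}(D_b)\le s-1$ and no low set
contains two cells,
\begin{align*}
 \lambda_{M/e}(K_{11})&\ge\lambda(K_{11})+\lambda(D_1+e)-s\ge s-1,\\
 \lambda_{M/e}(P\cup C_1)&\ge\lambda(D_2)+\lambda((P\cup C_1)+e)-s\ge s.
\end{align*}
This contradicts~\eqref{eq:contra} and proves the claim.

Each of the other three cells therefore has at least
$(9\gamma+4)-\gamma-2(3\gamma+1)=2\gamma+2$ elements. These conclusions hold
for every element of $Q$ and every choice of splits. Fix one choice at $e$,
and name its cells $A_1,\ldots,A_4$ so that $|A_4|\le\gamma$.

Choose $f\in A_1$. Let $(B,B')$ be a split of $Q$ in $N\in\{M/f,M\del f\}$,
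and let $A\in\{A_2,A_3\}$. We may assume that $|A\cap B|>\gamma$, so
$\lambda(A\cap B)\ge s-1\ge\lambda(A)$. By~\eqref{eq:out1}
and~\eqref{eq:out2},
\[
 \lambda_N(B\cup A)\le\lambda_N(B)
 \qquad\text{and}\qquad
 \lambda_N(B'-A)\le\lambda_N(B').
\]
Thus $(B\cup A,B'-A)$ is also a split. As $A_2$ and $A_3$ are disjoint, we can
choose the two splits at $f$ so that each of $A_2$ and $A_3$ lies in a cell at
$f$.

Three cells at $f$ have at least $2\gamma+2$ elements, and one of these is
disjoint from $A_2\cup A_3$. Write it as $C\cap D$, where $C$ is a part of the
split in $M/f$ and $D$ is a part of the split in $M\del f$. Since
$C\cap D\subseteq(A_1\cup A_4)+e$, we have $|C\cap D\cap A_1|>\gamma$. The set
$C\cup A_1$ contains two cells at $f$, so it is not low. Hence~\eqref{eq:in1}
gives $\lambda_{M/f}(C\cap A_1)\le s-2$. Similarly
$\lambda_{M\del f}(D\cap A_1)\le s-2$. By~\eqref{eq:BC},
\[
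 \lambda(C\cap D\cap A_1)+\lambda\bigl(((C\cup D)\cap A_1)+f\bigr)\le2s-3.
\]
Both sets on the left have more than $\gamma$ elements, contrary
to~\eqref{eq:gamma}.
\end{proof}

\begin{proposition}\label{prop:free}
If $H\subseteq F-U$ and $\lambda(H)\le t$, then $|H|<3^{t+1}$.
\end{proposition}

\begin{proof}
Say that a set is \emph{$s$-sparse} if it has no oversized subset of
connectivity less than $s$. If $Q\subseteq F-U$ is nonempty and $s$-sparse and
$\lambda(Q)\le s$, then Lemma~\ref{lem:cells} gives $s\ge1$ and
\begin{equation}\label{eq:nine}
 |Q|\le9c_{s-1}+1\le2\cdot3^s.
\end{equation}
We prove by induction on $t$ that
\[
 |H|\le3^{t+1}-3^s
 \qquad\text{whenever $0\le s\le t$ and $H$ is $s$-sparse}.
\]
Every set is $0$-sparse, so this suffices. We may take $s\le t$ as large as
possible. If $s=t$, the bound follows from~\eqref{eq:nine}.

If $s<t$, then $H$ has an oversized subset $Q$ with $\lambda(Q)=s$. By
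Lemma~\ref{lem:split}, there are $e\in Q$ and $N\in\{M/e,M\del e\}$ such that
$Q$ has no split in $N$. Let $X_1,X_2,X_3$ be the sets of
Proposition~\ref{prop:cert} for $N$, and put $H_a=X_a\cap H$. Then
$\lambda_N(H_a)<t$ and $\lambda_N(H_a\cap Q)<s$. Since there is no split,
$\lambda_N(Q-H_a-e)\ge s$. Inequality~\eqref{eq:in2} gives
$\lambda(H_a-Q)\le t-1$. The three sets $H_a-Q$ are $s$-sparse and cover
$H-Q$. By induction and~\eqref{eq:nine},
\[
 |H|\le3(3^t-3^s)+2\cdot3^s=3^{t+1}-3^s.\qedhere
\]
\end{proof}

\section{Separation bounds}\label{sec:bounds}

The connectivity of $F-U$ may be twice that of $F$, so applying
Proposition~\ref{prop:free} to $F-U$ would square the bound. The next lemma
avoids this loss.

\begin{lemma}\label{lem:cover}
Let $H\subseteq F$ and $t\ge1$. Call a subset $B$ of $H$ \emph{basic} if
$\lambda(B)<t$, or if $\lambda(B)\le t$ and $B\cap U=\varnothing$. Let
$R\subseteq H-U$ and $T\subseteq H$ satisfy $\lambda(R)\le t+x$ and
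$\lambda(T)\le t$, where $x\ge0$ is an integer, and put $u=|T\cap U|$. Then
$R\cap T$ is contained in a union of at most $9xu+1$ basic sets.
\end{lemma}

\begin{proof}
We use induction on $x$. If $x=0$ then $R$ is basic, and if $u=0$ then $T$ is
basic. If $x>u$, apply induction with $T-U$ in place of $R$, noting that
$\lambda(T-U)\le t+u$. So assume that $1\le x\le u$.

Put $R_0=R$. As long as $\lambda(R_{m-1})>t$ and $R_{m-1}$ meets $T$, choose
$e_m\in R_{m-1}\cap T$ and put $R_m=R_{m-1}\cap Z_{33}(e_m)$. By
Lemma~\ref{lem:cells}, $\lambda(R_m)<\lambda(R_{m-1})$. The process therefore
stops after $p\le x$ steps, and $R_p$ is basic or disjoint from $T$. Every
element of $R\cap T$ outside $R_p\cup\{e_1,\ldots,e_p\}$ lies in one of the
$4p$ sets
\[
 T\cap X_a(e_m),\quad T\cap Y_a(e_m)\qquad(a\le2,\ m\le p).
\]
Denote these sets by $T_1,\ldots,T_{4p}$. By Proposition~\ref{prop:cert} and
the observation after~\eqref{eq:formulas}, each has connectivity at most $t$.

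Let $L$ be the union of the $4p$ sets $T\cap Z_{ab}(e_m)$ with $a,b\le2$ and
$m\le p$. These sets are basic by Lemma~\ref{lem:cells}. Define
\[
 S_j=\begin{cases}
 R\cap Z_{a3}(e_m)&\text{if }T_j=T\cap X_a(e_m),\\
 R\cap Z_{3a}(e_m)&\text{if }T_j=T\cap Y_a(e_m).
 \end{cases}
\]
Then $R\cap T_j\subseteq L\cup S_j$, and $\lambda(S_j)\le t+x-1$ by
Lemma~\ref{lem:cells}.

Take pairwise disjoint sets $T_j'\subseteq T_j$ as in
Lemma~\ref{lem:disjoint}, and put $u_j=|T_j'\cap U|$. Then $\sum_ju_j\le u$ and
\[
 R\cap T\subseteq(R_p\cap T)\cup\{e_1,\ldots,e_p\}\cup L\cup
 \bigcup_{j=1}^{4p}(S_j\cap T_j').
\]
Each $\{e_m\}$ is basic. By induction, the number of basic sets needed is at
most
\[
 1+p+4p+\sum_{j=1}^{4p}\bigl(9(x-1)u_j+1\bigr)
 \le1+9p+9(x-1)u\le1+9xu.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:all}
If $H\subseteq F$, $\lambda(H)\le t$, and $u=|H\cap U|$, then
$|H-U|\le(14u^2+1)3^{t+1}$.
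\end{proposition}

\begin{proof}
We use induction on $t$. If $t=0$, then $H\subseteq U$ by
Lemma~\ref{lem:cells}. Let $t\ge1$. Lemma~\ref{lem:cover}, with $R=H-U$, $T=H$,
and $x=u$, covers $H-U$ by at most $9u^2+1$ basic subsets of $H$. Those of
connectivity $t$ avoid $U$, so each has fewer than $3^{t+1}$ elements by
Proposition~\ref{prop:free}. The others have connectivity at most $t-1$, and
by Lemma~\ref{lem:disjoint} we may assume that they are pairwise disjoint. If
one of them contains $u_j$ elements of $U$, then by induction it has at most
$(14u_j^2+1)3^t$ elements outside $U$. Since $\sum_ju_j^2\le u^2$,
\[
 |H-U|\le(9u^2+1)3^{t+1}+14u^23^t\le(14u^2+1)3^{t+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $\cT$ be a breadth-critical tangle of order $q\ge i+2$ in $M$, and let
$\lambda(A)=i$. A matroid with a breadth-critical tangle of order at least two
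is connected~\cite[Corollary~50]{BJOSW25}, which settles the case $i=0$. If
$i\ge1$, choose a witness $U$. Then $(M,\cT,U)$ is a critical triple. Let $F$
be the member of $\cT$ among $A$ and $E-A$. By~\eqref{eq:witness},
$|F\cap U|\le i$, and Proposition~\ref{prop:all} gives
\[
 |F|\le i+(14i^2+1)3^{i+1}\le46\,i^23^i.\qedhere
\]
\end{proof}

\section{Representable matroids}\label{sec:rep}

In this section $M$ is representable over a field $\mathbb F$. Put $H=F-U$ and
$t=\lambda(H)$, and define
\[
 \kappa(X)=\min\{\lambda(R):X\subseteq R\subseteq H\}\qquad(X\subseteq H).
\]
This is the rank function of a matroid~\cite[Lemma~4.6]{GGW07}. We represent
that matroid and then count dimensions, a strategy in the spirit of Kratsch
and Wahlstr\"om~\cite{KW20}. The polynomial argument is the one used for
hyperplane covers in~\cite[Section~2]{DDLL25}.

\begin{lemma}\label{lem:vectors}
There are a field $\mathbb K$ and vectors $v_f\in\mathbb K^t$ $(f\in H)$ such
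that $\{v_f:f\in X\}$ has rank $\kappa(X)$ for every $X\subseteq H$.
\end{lemma}

\begin{proof}
Let $\mathbb K=\mathbb F(x_f:f\in H)$, where the $x_f$ are indeterminates. Let
$V\subseteq\mathbb K^H$ be the row space of an $\mathbb F$-representation of
$M|H$. Let $V'$ be the row space of an $\mathbb F$-representation of $M^*|H$
in which column $f$ has been multiplied by $x_f$. Write $V_X$ and $V'_X$ for
the subspaces that vanish on $X$. On the coordinates $H-X$, these are the row
spaces of an $\mathbb F$-representation of $(M|H)/X$ and of a similarly scaled
$\mathbb F$-representation of $(M^*|H)/X$. Their dimensions are $r(H)-r(X)$
and $r^*(H)-r^*(X)$.

Stack these two representations. In the Laplace expansion of a minor along the
two blocks, distinct terms involve distinct monomials. Hence a set of columns
is independent exactly when it is the union of an independent set of
$(M|H)/X$ and an independent set of $(M^*|H)/X$. The matroid union
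theorem~\cite[Section~11.3]{Oxley11} gives the largest size of such a union:
\begin{align*}
 \dim(V_X+V_X')
 &=\min_{X\subseteq R\subseteq H}
 \bigl(r(R)-r(X)+r^*(R)-r^*(X)+|H-R|\bigr)\\
 &=\kappa(X)+|H|-r(X)-r^*(X).
\end{align*}
Therefore $\dim(V_X\cap V_X')=t-\kappa(X)$, and in particular
$\dim(V\cap V')=t$. The columns of a matrix whose rows form a basis of
$V\cap V'$ have the required ranks.
\end{proof}

\begin{proposition}\label{prop:poly}
We have $|H|\le\binom{t+5}{6}$.
\end{proposition}

\begin{proof}
Fix $e\in H$, and write $X_a$ and $Y_b$ for $X_a(e)\cap H$ and $Y_b(e)\cap H$.
Call $Z\subseteq H-e$ \emph{good} if $\kappa(Z)<\kappa(Z+e)$. Each set
$X_a\cap Y_b$ is good, by Lemma~\ref{lem:cells} applied to a set $R$ that
attains $\kappa((X_a\cap Y_b)+e)$.

For all $a$ and $b$, one of $X_a-Y_b$ and $Y_b-X_a$ is good. Indeed, let $R$
and $R'$ attain $\kappa((X_a-Y_b)+e)$ and $\kappa((Y_b-X_a)+e)$, and put
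$A=X_a\cap R$ and $B=Y_b\cap R'$. Then $X_a-Y_b\subseteq A-B$ and
$Y_b-X_a\subseteq B-A$. By~\eqref{eq:BC2} and Proposition~\ref{prop:cert},
\[
 \kappa(X_a-Y_b)+\kappa(Y_b-X_a)
 \le\lambda_{M/e}(A)+\lambda_{M\del e}(B)+1
 \le\lambda(R)+\lambda(R')-1.
\]

If for each $a$ some set $X_a-Y_b$ is good, then each $X_a$ is a union of two
good sets. Otherwise there is an $a$ such that $Y_b-X_a$ is good for all $b$,
and each $Y_b$ is a union of two good sets. In both cases six good sets cover
$H-e$.

For each of them, Lemma~\ref{lem:vectors} gives a linear form that vanishes on
its vectors but not at $v_e$. The product $p_e$ of the six forms satisfies
$p_e(v_f)\ne0$ exactly when $f=e$. The forms $p_e$ $(e\in H)$ are thus linearly
independent. They lie in the space of forms of degree six in $t$ variables,
which has dimension $\binom{t+5}{6}$.
\end{proof}

If $U$ is a witness and $\lambda(F)=i$, then $|F\cap U|\le i$ and $t\le2i$.
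Hence $|F|\le i+\binom{2i+5}{6}$. Arguing as in the proof of
Theorem~\ref{thm:main}(i), we obtain the first assertion of
Theorem~\ref{thm:rep}.

\section{Lower bounds}\label{sec:lower}

As in~\cite{DDLL25}, a matroid is \emph{minimally $4$-thick} if $E$ is not
covered by three nonspanning sets, but $E-e$ is so covered for every $e\in E$.

\begin{lemma}\label{lem:thick}
Let $M$ be a minimally $4$-thick matroid of rank $d\ge2$. Its nonspanning sets
form a tangle of order $d+1$, and no proper minor of $M$ has a tangle of this
order. In particular, the tangle is breadth-critical.
\end{lemma}

\begin{proof}
Axiom (T1) holds because $\lambda(X)\le r(X)$. Axiom (T2) holds because
$\lambda(X)=d$ when $X$ and $E-X$ both span. Axiom (T3) is assumed, and (T4)
follows from it, since singletons do not span.

Suppose that a proper minor $N$ has a tangle $\cS$ of order $d+1$. Then $\cS$
contains the empty set and all singletons. Adding one element at a time and
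using~\eqref{eq:two}, we see that $\cS$ contains every set of rank less than
$d$ in $N$. Three such sets cover $E(N)$, contrary to (T3).
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:rep}]
We use the lattice simplex of~\cite[Example~4]{DDLL25}. Let $i\ge1$ and
$d=2i$. Let $M$ be represented over $\mathbb Q$ by the $\binom{d+2}{3}$
nonnegative integer vectors of length $d$ with coordinate sum $3$. For such a
vector $y$, the cubic form
\[
 p_y(x)=\prod_{j=1}^{d}\ \prod_{0\le c<y_j}\bigl(3x_j-c(x_1+\cdots+x_d)\bigr)
\]
vanishes on $E-y$ but not at $y$. Thus three nonspanning sets cover $E-y$.
The forms $p_y$ are linearly independent, and so form a basis for the cubic
forms. Hence no nonzero cubic form vanishes on $E$, and $M$ is minimally
$4$-thick.

Let $A$ consist of the $\binom{i+2}{3}$ elements supported on the first $i$
coordinates. Then $r(A)=i$, the set $E-A$ spans, and $|E-A|\ge|A|$. So
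$\lambda(A)=i$. By Lemma~\ref{lem:thick}, $M$ has a breadth-critical tangle of
order $2i+1\ge i+2$.
\end{proof}

The next construction starts from a random colouring, as in Erd\H{o}s's lower
bound for Ramsey numbers~\cite{Erd47}. Its rank function is a restricted form
of the deficiency formula for transversal matroids.

\begin{proposition}\label{prop:random}
For all sufficiently large $d$, there is a minimally $4$-thick matroid of rank
$d$ with a hyperplane $A$ such that $E-A$ spans and
$\min\{|A|,|E-A|\}\ge3^{d/4}$.
\end{proposition}

\begin{proof}
Put $m=\lceil d/2\rceil$, and let $E$ be a set of
$n=\lceil4\cdot3^{m/2}\rceil$ elements. For each ordered pair $(e,f)$ of
distinct elements, place $f$ in one of three sets $A_{e,1},A_{e,2},A_{e,3}$,
uniformly and independently. These three sets partition $E-e$. Put
$J=E\times\{1,2,3\}$. For $S\subseteq J$, put $A_S=\bigcap_{\alpha\in S}A_\alpha$,
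with $A_\varnothing=E$. Call $S$ \emph{heavy} if $|S|\le m$ and $|A_S|>d-|S|$.

We claim that the following hold with probability tending to one as
$d\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $0.33n\le|A_\alpha|\le0.35n$ for all $\alpha\in J$, and
$n/10\le|A_\alpha\cap A_\beta|\le n/8$ whenever $\alpha$ and $\beta$ have
different first coordinates.
\item If $S$ and $S'$ are heavy and $|S\cup S'|>m$, then
$|A_{S\cup S'}|\le d-|S\cup S'|$.
\end{enumerate}
Property (a) follows from Chernoff's inequality and a union bound over
$O(n^2)$ events.

Suppose that $S$ and $S'$ violate (b), and put $b=|S\cup S'|$, so that
$m<b\le2m$. Since $d+1\ge2m$, we have $|A_S|,|A_{S'}|\ge m$ and
$|A_{S\cup S'}|\ge2m-b$. Choose $2m-b$ elements of $A_{S\cup S'}$, and extend
them to $m$-element sets $P\subseteq A_S$ and $P'\subseteq A_{S'}$. Then
$|P\cup P'|\le b$, and for each of the $b$ indices $\alpha\in S\cup S'$, the
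set $A_\alpha$ contains $P$ or $P'$.

There are at most $(3n)^b/b!$ choices for the indices, at most $4^bn^b/b!$
choices for $(P,P')$, and $2^b$ ways to assign $P$ or $P'$ to each index. The
resulting containments are either inconsistent or prescribe $mb$ independent
choices, so they hold with probability at most $3^{-mb}$. As
$n^2\le25\cdot3^m$, property (b) fails with probability at most
\[
 \sum_{b>m}\frac{(24n^23^{-m})^b}{(b!)^2}
 \le\sum_{b>m}\frac{600^b}{(b!)^2}=o(1).
\]
This proves the claim. Fix an outcome satisfying (a) and (b).

For $X\subseteq E$ and $S\subseteq J$, put
\[
 g_S(X)=d-|S|+|X-A_S|,\qquad
 r(X)=\min\bigl(\{|X|\}\cup\{g_S(X):|S|\le m\}\bigr).
\]
The function $r$ is integer-valued and nondecreasing, and $0\le r(X)\le|X|$.
We check submodularity for $X,Y\subseteq E$. It is clear if $r(X)=|X|$ and
$r(Y)=|Y|$. If $r(X)=|X|$ and $r(Y)=g_S(Y)$, it follows from
\[
 |X|+g_S(Y)\ge|X\cap Y|+g_S(X\cup Y).
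\]
By symmetry, it remains to consider $r(X)=g_S(X)<|X|$ and
$r(Y)=g_{S'}(Y)<|Y|$, where $|S|,|S'|\le m$. Then $S$ and $S'$ are heavy. We
have $A_{S\cap S'}\supseteq A_S\cup A_{S'}$ and $A_{S\cup S'}=A_S\cap A_{S'}$.
Comparing the contribution of each element gives
\[
 g_S(X)+g_{S'}(Y)\ge g_{S\cap S'}(X\cup Y)+g_{S\cup S'}(X\cap Y).
\]
The first term on the right is at least $r(X\cup Y)$. The second is at least
$r(X\cap Y)$ by definition if $|S\cup S'|\le m$. If $|S\cup S'|>m$, it is at
least $|X\cap Y|$ by (b). Thus $r$ is the rank function of a matroid $M$, and
$r(M)\le g_\varnothing(E)=d$.

Each $A_\alpha$ has rank at most $g_{\{\alpha\}}(A_\alpha)=d-1$. Conversely,
suppose that $r(X)<d$. Then $|X|<d$, or $|X-A_S|<|S|$ for some $S$ with
$1\le|S|\le m$. If $|S|=1$, then $X\subseteq A_S$. If $|S|\ge2$, then
$|X|\le n/8+m$. So, for large $d$,
\begin{equation}\label{eq:nonspanning}
 r(X)<d\quad\Longrightarrow\quad
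 X\subseteq A_\alpha\text{ for some }\alpha\in J,\quad\text{or}\quad|X|\le n/7.
\end{equation}
With (a), this shows that $r(M)=d$, that every $A_\alpha$ is a hyperplane, and
that $E-A_\alpha$ spans. Both $A_\alpha$ and its complement have at least
$0.33n\ge3^{d/4}$ elements.

The hyperplanes $A_{e,1},A_{e,2},A_{e,3}$ cover $E-e$. Suppose that three
nonspanning sets cover $E$. Since $0.35+0.35+1/7<1$,
implication~\eqref{eq:nonspanning} allows us to take them to be
$A_\alpha,A_\beta,A_\delta$. If the three indices have the same first
coordinate $e$, the union misses $e$. Otherwise, by (a), the union has at most
$1.05n-0.1n<n$ elements. Hence $M$ is minimally $4$-thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Apply Proposition~\ref{prop:random} with $d=i+1$. The hyperplane $A$ has
$\lambda(A)=i$, and Lemma~\ref{lem:thick} supplies a breadth-critical tangle of
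order $i+2$.
\end{proof}

\begin{remark}\label{rem:ramsey}
Let $M$ be minimally $4$-thick of rank $d$, and order its elements. For each
$e$, number three hyperplanes that cover $E-e$; none of them contains $e$.
Colour a pair $e<f$ by the number of one such hyperplane containing $f$. In a
monochromatic clique, no element is spanned by the later ones, so the clique
is independent. Hence $|E|$ is less than the Ramsey number $R(d+1,d+1,d+1)$.
Attaining the base $3$ with examples of this kind would therefore prove
$R(d,d,d)\ge3^{(1-o(1))d}$, which to our knowledge is open.
\end{remark}

\section{Branch-width}\label{sec:bw}

A matroid has \emph{branch-width at most $k$} if its elements can be
identified with the leaves of a tree of maximum degree at most three so that
every edge displays a partition of connectivity less than $k$. For $k\ge2$,
this holds exactly when the matroid has no tangle of order
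$k+1$~\cite{RS91,GGRW06}. The last step below follows~\cite{GGRW03}.

\begin{proof}[Proof of Corollary~\ref{cor:bw}]
The lower bound follows from Proposition~\ref{prop:random} and
Lemma~\ref{lem:thick}, with $d=k$.

Let $M$ be an excluded minor, and let $\cT$ be a tangle of order $k+1$ in $M$.
Then $(M,\cT,\varnothing)$ is a critical triple. Put $g=3^k-1$ in general, and
$g=\binom{k+4}{6}$ if $M$ is representable. By Propositions~\ref{prop:free}
and~\ref{prop:poly}, every member of $\cT$ has at most $g$ elements. It
suffices to show that $|E|\le6g+1$.

Suppose not, and choose $e\in E$. A tree of maximum degree at most three with
at least two leaves has an edge with at least a third of the leaves on each
side. Hence $E-e$ has partitions $(C_1,C_2)$ and $(D_1,D_2)$, all of whose
parts have more than $2g$ elements, such that $\lambda_{M/e}(C_1)<k$ and
$\lambda_{M\del e}(D_1)<k$. By~\eqref{eq:BC} and symmetry,
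\[
 \lambda(C_1\cap D_1)+\lambda(C_2\cap D_2)\le2k-1.
\]
So one of these two intersections has connectivity less than $k$. Its
complement has more than $g$ elements, so the intersection itself belongs to
$\cT$. Likewise, one of $C_1\cap D_2$ and $C_2\cap D_1$ belongs to $\cT$. The
union of these two members of $\cT$ is one of $C_1,C_2,D_1,D_2$, yet it has at
most $2g$ elements. This is a contradiction.
\end{proof}

\end{document}
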